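\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\title{\bf A short construction of stochastic parallel translations\\
in the Wasserstein space over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\TT{\bar{\mathbf{T}}}
\def\<{\langle}
\def\>{\rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ding, Fang and Li on the existence and uniqueness of parallel translations along stochastic regular curves in $\P_2(\T)$. Pulled back by the flow, such a translation is the ordinary parallel translation along a curve on the unit sphere of a Hilbert space. One argument covers finitely and infinitely many Brownian motions. For the Fourier noise with weights $j^{-q}$ it requires $q>3/2$ instead of $q>5/2$, and it gives a better rate for the truncated equations.
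\end{abstract}

\section{Introduction}

Since the work of F. Otto \cite{Otto}, the Wasserstein space $\P_2(M)$ over a compact Riemannian manifold $M$ has been studied as an infinite dimensional Riemannian manifold; see \cite{AGS} for its tangent spaces. J. Lott \cite{Lott} computed the Levi-Civita connection and the equation of parallel translations on the subspace $\P_{2,\infty}(M)$ of smooth positive densities. Weak solutions along regular curves were constructed by L. Ambrosio and N. Gigli \cite{AG,Gigli}; see also \cite{DF}.

\vskip 2mm
H. Ding, S. Fang and X.-D. Li \cite{DFL} considered curves $\mu_t=(X_t)_\#\mu$, where $X_t$ is a stochastic flow. On the circle $\T$ they proved that the equation of parallel translations has a unique solution, and that this solution is tangent and has constant norm \cite[Theorems 5.4 and 5.8]{DFL}. They obtain the equation by differentiating the projection onto the tangent space and applying the It\^o--Wentzell formula. They then treat a noise containing all Fourier modes, with weights $j^{-q}$ and $q>5/2$, by a long passage to the limit \cite[Theorems 5.9 and 5.14, Corollary 5.13]{DFL}. Later A. Martin \cite{Martin} constructed stochastic parallel translations over any closed manifold, for finitely many vector fields which may depend on the measure. His proof uses the Riemannian submersion from the group of diffeomorphisms onto $\P_{2,\infty}(M)$, and the smoothness of the Hodge projections over that group.

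\vskip 2mm
The purpose of this note is to prove the above results of \cite{DFL} more simply. Composition with $X_t$ maps the tangent space at $\mu_t$ isometrically onto a hyperplane $n_t^\perp$ of the fixed space $L^2(\mu)$, with $\|n_t\|=1$. This hyperplane is also the tangent space of the unit sphere at $n_t$, so it suffices to translate along $n_t$ on the sphere. There the It\^o equation is
\[
df=-\<f,dn\>\,n-\tfrac12\<f,dn\>\,dn ,
\]
and its properties follow from the product rule (Section \ref{sphere}). The number of Brownian motions plays no role, so the case of infinite noise needs no limit procedure (Theorem \ref{main}). Moreover the pair $(n,f)$ stays in a bounded set and solves a system with polynomial coefficients. The convergence of the truncated equations then reduces to Gronwall's lemma (Theorem \ref{approx}), with no estimate on differences of densities.

\vskip 2mm
We take from \cite{DFL} the idea of composing with $X_t$ to obtain a linear SDE in $L^2(\mu)$. Their projection formula also shows that the normal space is a line, a fact used in \cite{GRS} to study the curvature of $\P_2(\T)$. Transport by keeping the derivative normal to a moving subspace goes back at least to T. Kato \cite{Kato}, and underlies \cite{AG}. Stochastic parallel translation on a finite dimensional sphere is classical \cite{Ito,Driver}. Our contribution is the reduction to the sphere and the resulting proofs. They use Kunita's theorem on flows, which defines the curve $\mu_t$, and basic stochastic calculus in Hilbert spaces, but no result of \cite{DFL} or \cite{Martin}. The reduction is specific to the circle and does not give Martin's theorem in higher dimension.

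\section{Framework}

Let $\T=\R/2\pi\Z$, with $\int_\T dx=1$. Let $\mu=\rho\,dx$ be a probability measure with $\rho$ continuous and positive. The tangent space $\TT_\mu$ is the closure of $\{\partial_x\psi;\ \psi\in C^\infty(\T)\}$ in $L^2(\mu)$. The norms of $L^2(\mu)$ and $L^2(dx)$ are equivalent, hence
\begin{equation}\label{tangent}
\TT_\mu=\Bigl\{g\in L^2(\mu);\ \int_\T g\,dx=0\Bigr\}.
\end{equation}

Let $B^1,B^2,\ldots$ be independent Brownian motions on a filtered probability space satisfying the usual conditions, and put $B^0_t=t$. Time runs over $[0,1]$, and initial values are deterministic. An \emph{It\^o process} in a separable Hilbert space is a continuous process $Z$ such that
\[
dZ=\sum_{k\ge0}z_k\,dB^k,\qquad \int_0^1\Bigl(\|z_0\|+\sum_{k\ge1}\|z_k\|^2\Bigr)dt<\infty\quad\hbox{a.s.},
\]
with predictable coefficients $z_k$, whose time variable we omit. We write $\|z\|_{\ell^2}^2=\sum_{k\ge0}\|z_k\|^2$. If $Y$ is another It\^o process, with coefficients $y_k$, the Stratonovich pairing and the product rule are
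\begin{equation}\label{product}
\<Y,\circ\, dZ\>=\<Y,dZ\>+\frac12\sum_{k\ge1}\<y_k,z_k\>\,dt,\qquad
d\<Y,Z\>=\<Y,\circ\, dZ\>+\<Z,\circ\, dY\>.
\end{equation}
We refer to \cite[Chapter 4]{DZ} for this calculus. The usual Gronwall estimate and Picard iteration are recalled in Lemma \ref{standard} of the Appendix.

\vskip 2mm
Consider the It\^o SDE on $\T$, lifted to $\R$,
\begin{equation}\label{flow}
dX_t=\sum_{k\ge0}\sigma_k(t,X_t)\,dB^k_t,\qquad X_0(x)=x .
\end{equation}
We assume throughout that $\sigma_k$ and $\partial_x\sigma_k$ are continuous on $[0,1]\times\T$ and that, for some $\delta\in(0,1)$,
\begin{equation}\label{hyp}
\sum_{k\ge0}\ \sup_{t}\|\sigma_k(t,\cdot)\|^2_{C^{1,\delta}}<\infty .
\end{equation}
This covers the two classes of curves in \cite{DFL}.

\vskip 2mm
(A) \emph{Finite noise.} Let $dX_t=\sum_{k=0}^N\partial_x\phi_k(t,X_t)\circ dB^k_t$, where all $x$-derivatives of the $\phi_k$ are continuous in $(t,x)$. Then $\sigma_k=\partial_x\phi_k$ for $1\le k\le N$, and $\sigma_0=\partial_x\phi_0+\frac12\sum_{k=1}^N\sigma_k\,\partial_x\sigma_k$. The case $N=0$ gives deterministic regular curves.

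\vskip 2mm
(B) \emph{Fourier noise.} Let $q>3/2$, $\sigma_0=0$, $\sigma_{2j-1}(x)=j^{-q}\cos(jx)$ and $\sigma_{2j}(x)=j^{-q}\sin(jx)$ for $j\geq 1$. Then \eqref{hyp} holds for $\delta<\min(1,q-3/2)$. The Stratonovich corrections of the two fields of frequency $j$ cancel each other.

\vskip 2mm
By Kunita's theorem \cite[Theorem 4.6.5 and Section 3.3]{Kunita}, under \eqref{hyp} the solution has a version such that, almost surely, every $X_t$ is an increasing $C^1$ diffeomorphism of $\T$, and $X_t(x)$ and $K_t(x)=\partial_xX_t(x)$ are continuous in $(t,x)$. Moreover, for each $x$,
\begin{equation}\label{K}
dK_t=\sum_{k\ge0}h_kK_t\,dB^k_t,\qquad K_0=1,\qquad\hbox{where } h_k=(\partial_x\sigma_k)(t,X_t).
\end{equation}
In case (A), $X_t$ is smooth and all its $x$-derivatives are continuous in $(t,x)$. Since $\sum_k\|h_k\|_\infty^2$ is bounded by a constant, Lemma \ref{standard}(i) gives
\begin{equation}\label{moments}
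\sup_{t,x}\E\bigl(K_t(x)^p\bigr)<\infty,\qquad p\ge2 .
\end{equation}
The \emph{stochastic regular curve} issued from $\mu$ is $\mu_t=(X_t)_\#\mu$. By change of variables, $\mu_t$ has a positive continuous density $\rho_t$, and $\rho_t(X_t)\,K_t=\rho$.

\section{Parallel translations on the unit sphere}\label{sphere}

Let $n$ be an It\^o process in a separable Hilbert space $H$ such that
\[
\|n_t\|=1,\qquad dn=\sum_{k\ge0}v_k\,dB^k,\qquad \|v\|_{\ell^2}\ \hbox{is bounded by a constant}.
\]

\begin{definition}\label{defsphere}
An It\^o process $Y$ in $H$ is \emph{tangent} if, almost surely, $\<Y_t,n_t\>=0$ for all $t$. A tangent process $f$ is \emph{parallel} along $n$ if $\<Y,\circ\, df\>=0$ for every tangent process $Y$.
\end{definition}

\begin{proposition}\label{propsphere}
Let $f_0\perp n_0$. There is a unique parallel process $f$ starting from $f_0$. It satisfies $\|f_t\|=\|f_0\|$ for all $t$, and it solves
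\begin{equation}\label{eqsphere}
df=-\sum_{k\ge0}\<f,v_k\>\,n\,dB^k-\frac12\sum_{k\ge1}\<f,v_k\>\,v_k\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eqsphere} is linear with bounded coefficients, so it has a solution $f$ by Lemma \ref{standard}(ii). If $Y$ is an It\^o process with $\<Y,n\>$ constant, the martingale part of $\<Y,n\>$ vanishes, that is,
\begin{equation}\label{key}
\<y_k,n\>=-\<Y,v_k\>,\qquad k\ge1 .
\end{equation}
Taking $Y=n$ gives $\<v_k,n\>=0$ for $k\ge1$. Therefore $\<n,df\>=-\<f,dn\>$, and the bracket term in $d\<f,n\>$ is zero. So $d\<f,n\>=0$, and $f$ is tangent.

For any tangent $Y$, we get from \eqref{eqsphere} and \eqref{key}
\[
\<Y,\circ\, df\>=-\frac12\sum_{k\ge1}\<f,v_k\>\bigl(\<Y,v_k\>+\<y_k,n\>\bigr)\,dt=0 .
\]
Thus $f$ is parallel. Every parallel process $Y$ has constant norm, because $d\|Y\|^2=2\<Y,\circ\, dY\>=0$. Applied to the difference of two parallel processes, this proves uniqueness.
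\end{proof}

\section{Stochastic parallel translations}

From now on $H=L^2(\mu)$. The map $g\mapsto g\circ X_t$ is an isometry from $L^2(\mu_t)$ onto $H$. A field along $\mu_t$ is parallel when its derivative along the flow is orthogonal to the tangent space \cite{AG}. With Stratonovich differentials, this reads as follows.

\begin{definition}\label{defW}
A family $g_t\in\TT_{\mu_t}$ is a \emph{parallel translation} along $\{\mu_t\}$ if $f_t=g_t\circ X_t$ is an It\^o process in $H$, and $\<Y,\circ\, df\>=0$ for every It\^o process $Y$ in $H$ such that $Y_t\circ X_t^{-1}\in\TT_{\mu_t}$ for all $t$.
\end{definition}

Put $\nu_t=K_t/\rho=1/\rho_t(X_t)$. For $g\in L^2(\mu_t)$,
\begin{equation}\label{normal}
\int_\T g\,dx=\int_\T g(X_t)\,K_t\,dx=\<g\circ X_t,\nu_t\>.
\end{equation}
The choice $g=1$ shows that $\|\nu_t\|\ge1$. We set
\[
n_t=\frac{\nu_t}{\|\nu_t\|},\qquad u_k=h_k\,n,\qquad \gamma_k=\<n,u_k\>.
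\]
By \eqref{tangent} and \eqref{normal}, $g\in\TT_{\mu_t}$ if and only if $g\circ X_t\perp n_t$. \emph{Definition \ref{defW} is therefore Definition \ref{defsphere} for this process $n$.}

\begin{lemma}\label{lemn}
The process $n$ is an It\^o process in $H$, with coefficients
\begin{equation}\label{v}
v_k=u_k-\gamma_kn\quad(k\ge1),\qquad
v_0=u_0-\gamma_0n+\sum_{k\ge1}\Bigl(\frac{3\gamma_k^2-\|u_k\|^2}{2}\,n-\gamma_ku_k\Bigr).
\end{equation}
Both $\|u\|_{\ell^2}$ and $\|v\|_{\ell^2}$ are bounded by a constant depending only on the sum in \eqref{hyp}.
\end{lemma}

\begin{proof}
By \eqref{moments} and the stochastic Fubini theorem, \eqref{K} gives $d\nu=\|\nu\|\sum_{k\ge0}u_k\,dB^k$ in $H$. The map $\nu\mapsto\nu/\|\nu\|$ is smooth, with bounded derivatives, on $\{\|\nu\|>1/2\}$. Its first and second derivatives in the direction $\|\nu\|u_k$ are $u_k-\gamma_kn$ and $(3\gamma_k^2-\|u_k\|^2)n-2\gamma_ku_k$. It\^o's formula yields \eqref{v}. The bounds follow from $|\gamma_k|\le\|u_k\|\le\|h_k\|_\infty$.
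\end{proof}

To state the result in the notation of \cite{DFL}, let
\[
\hat\rho_t=\frac1{\rho_t}\Bigl(\int_\T\frac{dx}{\rho_t}\Bigr)^{-1},\qquad
a_k=\frac{\partial_x\sigma_k}{\rho_t}(X_t).
\]

\begin{theorem}\label{main}
Assume \eqref{hyp} and let $g_0\in\TT_\mu$. There is a unique parallel translation $\{g_t\}$ along $\{\mu_t\}$ starting from $g_0$. Almost surely, for all $t\in[0,1]$,
\begin{equation}\label{conserv}
\int_\T g_t\,dx=0,\qquad \int_\T g_t^2\,\rho_t\,dx=\int_\T g_0^2\,\rho\,dx .
\end{equation}
Moreover $f_t=g_t\circ X_t$ is the unique solution in $L^2(\mu)$, with $f_0=g_0$, of
\begin{equation}\label{eqDFL}
df=-\sum_{k\ge0}\<f,a_k\>\,\hat\rho_t(X_t)\,dB^k
+\frac12\sum_{k\ge1}\<f,a_k\>\Bigl(3\int_\T\partial_x\sigma_k\,\hat\rho_t\,dx-h_k\Bigr)\hat\rho_t(X_t)\,dt .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lemn}, Proposition \ref{propsphere} applies to $n$. It gives existence, uniqueness and \eqref{conserv}.

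It remains to recognize the equation. Since $\|\nu_t\|^2=\int_\T dx/\rho_t$, we have $\hat\rho_t(X_t)=n/\|\nu\|$, $a_k=\|\nu\|u_k$ and $\int_\T\partial_x\sigma_k\,\hat\rho_t\,dx=\gamma_k$. So \eqref{eqDFL} is the equation
\[
df=-\sum_{k\ge0}\<f,u_k\>\,n\,dB^k+\frac12\sum_{k\ge1}\<f,u_k\>\,(3\gamma_kn-u_k)\,dt .
\]
This is what \eqref{eqsphere} becomes when we insert \eqref{v} and use $\<f,n\>=0$. It is linear with bounded coefficients, so it has no other solution by Lemma \ref{standard}(ii).
\end{proof}

For one Brownian motion and $\phi_0=0$, \eqref{eqDFL} is Equation (5.10) of \cite{DFL}; the coefficient called $b_t$ there equals $2a_0$. For (B) truncated at frequency $N$, it is their Equation (5.18), in which the terms $b_k^N$ cancel in pairs. For (B) itself, it is the same equation with $N=\infty$. The next two remarks relate the solution to Lott's equation, and are not used afterwards.

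\begin{remark}\rm
In case (A), with $\phi_k$ independent of $t$, take $Y_t=\partial_x\psi(X_t)$ for $\psi\in C^\infty(\T)$. This process is tangent, so $d\<Y,f\>=\<f,\circ\, dY\>$ by \eqref{product}. We obtain the weak form of the equation of parallel translations:
\[
d\int_\T\partial_x\psi\,g_t\,d\mu_t=\sum_{k=0}^N\Bigl(\int_\T\partial_x^2\psi\,\partial_x\phi_k\,g_t\,d\mu_t\Bigr)\circ dB^k_t .
\]
\end{remark}

\begin{remark}\rm
In case (A), let $\rho$ and $g_0$ be smooth. Then $n$ and the $v_k$ are continuous adapted processes in every Sobolev space on $\T$, and the scalars $\<f,v_k\>$ are bounded. The integrals in \eqref{eqsphere} therefore exist in each of these spaces, so $f_t$ and $g_t$ are smooth, as in \cite{Martin}. If $N=0$, differentiating $f_t=g_t\circ X_t$ in $t$ and integrating by parts in \eqref{eqDFL} gives the strong form treated in \cite[Theorem 4.6]{DFL}:
\[
\partial_tg_t+\partial_x\phi_0\,\partial_xg_t=\Bigl(\int_\T\partial_x\phi_0\,\partial_xg_t\,dx\Bigr)\hat\rho_t .
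\]
\end{remark}

\section{Truncation of the Fourier noise}

We now work in case (B). Let $X^N$ be the flow driven by $\sigma_1,\ldots,\sigma_{2N}$ only. Fix $g_0\in\TT_\mu$, and let $f$ and $f^N$ be the processes given by Theorem \ref{main} for $X$ and $X^N$.

\begin{theorem}\label{approx}
Let $q>3/2$ and $p\ge2$. There is a constant $C$, depending only on $p$, $q$ and $\min\rho$, such that
\begin{equation}\label{rate}
\E\Bigl(\sup_{t\in[0,1]}\|f^N_t-f_t\|^p\Bigr)\le C\,\|g_0\|^p\,N^{-p(q-3/2)},\qquad N\geq 1.
\end{equation}
For every $\beta<q-3/2$, almost surely, $N^\beta\sup_t\|f^N_t-f_t\|\to0$ as $N\to\infty$.
\end{theorem}

\begin{proof}
By linearity we may assume $\|g_0\|=1$. A tilde marks the objects attached to $X^N$; thus $\tilde\sigma_k=\sigma_k$ for $k\le2N$, and $\tilde\sigma_k=0$ otherwise. Constants do not depend on $N$, $t$ or $x$.

\vskip 2mm
\emph{The flows.} For $m\in\{0,1\}$ and $x,y\in\R$, since $\sum_j j^{2-2q}<\infty$,
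\begin{equation}\label{trig}
\begin{split}
\sum_k|\partial_x^m\sigma_k(x)-\partial_x^m\tilde\sigma_k(y)|^2
&=\sum_{j\le N}4j^{2m-2q}\sin^2\frac{j(x-y)}2+\sum_{j>N}j^{2m-2q}\\
&\le CN^{2m}\bigl(|x-y|^2+N^{1-2q}\bigr).
\end{split}
\end{equation}
With $m=0$, Lemma \ref{standard}(i) gives $\E|X_t(x)-\tilde X_t(x)|^{2p}\le CN^{p(1-2q)}$. With $m=1$, it follows that the function $D_t=\bigl(\sum_k|h_k-\tilde h_k|^2\bigr)^{1/2}$ satisfies $\E\bigl(D_t(x)^{2p}\bigr)\le CN^{p(3-2q)}$. Now $0<n_t\le K_t/\rho$, because $\|\nu_t\|\ge1$. By the Jensen and Cauchy--Schwarz inequalities and \eqref{moments},
\begin{equation}\label{error}
\E\|D_tn_t\|^p\le C\int_\T\E\bigl(D_t^pK_t^p\bigr)\,d\mu\le CN^{-p(q-3/2)} .
\end{equation}

\vskip 2mm
\emph{The translations.} By \eqref{v} and \eqref{eqsphere}, the sequence of coefficients of the It\^o process $(n,f)$ is $G(n,f,u)$, for a fixed map
\[
G:H\times H\times\ell^2(H)\to\ell^2(H\times H).
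\]
The sequence of coefficients of $(\tilde n,\tilde f)$ is $G(\tilde n,\tilde f,\tilde u)$. The map $G$ is a polynomial: it is a finite sum of multilinear maps evaluated on copies of $n,f,u$, each of them bounded by the Cauchy--Schwarz inequality. So $G$ is Lipschitz on bounded sets. Both triples stay in a fixed bounded set, by Lemma \ref{lemn} and because $n,\tilde n,f,\tilde f$ are unit vectors. Furthermore $u_k-\tilde u_k=\tilde h_k(n-\tilde n)+(h_k-\tilde h_k)n$, whence
\[
\|u-\tilde u\|_{\ell^2}\le C\|n-\tilde n\|+\|Dn\| .
\]
Thus $Z=(n-\tilde n,f-\tilde f)$ starts from $0$, and its coefficients satisfy $\|z\|_{\ell^2}\le C(\|Z\|+\|Dn\|)$. Lemma \ref{standard}(i) and \eqref{error} give \eqref{rate}.

\vskip 2mm
Finally, choose $p$ with $p(q-3/2-\beta)>1$. By \eqref{rate}, the series $\sum_N\bigl(N^\beta\sup_t\|f^N_t-f_t\|\bigr)^p$ has finite expectation, so its terms tend to $0$ almost surely.
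\end{proof}

For $q>5/2$, the proof of \cite[Theorem 5.9]{DFL} gives the bound $N^{-(q-1/2)}$ for $p=2$, and the almost sure rate $N^{-\beta}$ for $\beta<1/2$. Theorem \ref{approx} contains both, since then $2q-3>q-1/2$ and $q-3/2>1/2$. The properties of the limit in \cite[Corollaries 5.12, 5.13 and Theorem 5.14]{DFL} are contained in \eqref{conserv}.

\section{Appendix}

The following facts are standard; we include the proofs for completeness.

\begin{lemma}\label{standard}
Let $H$ be a separable Hilbert space and $c>0$.

{\rm(i)} Let $Z$ be an It\^o process in $H$ such that $\|z\|_{\ell^2}\le c\,(\|Z\|+R)$, where $R\ge0$ is predictable. For $p\ge2$ there is a constant $C=C(c,p)$ such that
\[
\E\Bigl(\sup_{t\in[0,1]}\|Z_t\|^p\Bigr)\le C\Bigl(\|Z_0\|^p+\int_0^1\E(R_t^p)\,dt\Bigr).
\]

{\rm(ii)} Let $L_k$, $k\ge0$, be processes of linear operators on $H$ such that, for each $y\in H$, $L_ky$ is predictable and $\sum_k\|L_ky\|^2\le c^2\|y\|^2$. Then $dZ=\sum_{k\ge0}L_kZ\,dB^k$ has a unique solution for each $Z_0\in H$.
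\end{lemma}

\begin{proof}
(i) Let $\tau_r=\inf\{t;\ \|Z_t\|\ge r\}$ and $\varphi(t)=\E\bigl(\sup_{s\le t\wedge\tau_r}\|Z_s\|^p\bigr)$, which is finite. By the Burkholder--Davis--Gundy and H\"older inequalities,
\[
\varphi(t)\le C\Bigl(\|Z_0\|^p+\E\int_0^{t\wedge\tau_r}\|z\|_{\ell^2}^p\,ds\Bigr)
\le C'\Bigl(\|Z_0\|^p+\int_0^1\E(R_s^p)\,ds+\int_0^t\varphi(s)\,ds\Bigr).
\]
Apply Gronwall's lemma and let $r\to\infty$.

(ii) Put $\Gamma(Z)_t=Z_0+\sum_k\int_0^tL_kZ_s\,dB^k_s$. By It\^o's isometry,
\[
\E\|\Gamma(Z)_t-\Gamma(Z')_t\|^2\le2c^2\int_0^t\E\|Z_s-Z'_s\|^2\,ds .
\]
So for $\lambda>2c^2$, $\Gamma$ is a contraction on predictable processes with the norm $\sup_t(e^{-\lambda t}\,\E\|Z_t\|^2)^{1/2}$. Its fixed point has a continuous version, which is a solution. Uniqueness follows from (i) with $R=0$.
\end{proof}

\end{document}
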